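# Higher Spins, Singletons and Local Colour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct three-dimensional conformal higher-spin gravity coupled to coloured conformal scalars to all orders in the fields. The model is a Chern–Simons theory of a superconnection valued in a finite matrix extension of the Weyl algebra, built from the Koszul resolution of the singleton. Eliminating its auxiliary fields gives unfolded equations whose vertices are all local. They reproduce the higher-spin current couplings of the model of Diaz, Iazeolla and Sundell, but the colour gauge field is sourced by the ordinary Noether current instead of a non-local one. We prove that this is the only colour-ordered completion up to field redefinitions, and that none exists without the colour gauge field.

## 1 Introduction

Conformal higher-spin gravity (CHSG) gauges the full symmetry algebra of a free conformal field. In three dimensions its gauge fields are topological, so local degrees of freedom must come from matter. Vasiliev has proposed that such a matter-coupled CHSG is the holographic dual of 4D higher-spin gravity [4].

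The coupling is difficult to complete, because matter currents curve the higher-spin connection, while the unfolded matter equation is integrable only for a flat one. Diaz, Iazeolla and Sundell addressed this by adding a colour gauge field and embedding the system into a flat superconnection on a non-commutative correspondence space [2, 3]. The outcome is *coloured conformal higher-spin gravity* (CCHSG), reviewed in [1]. Its spacetime content has been extracted to second order in the scalars, where the colour source is already non-local.

It is natural to ask whether a local theory with these fields and current couplings exists. We show that it does:

- **A.** A Chern–Simons theory without auxiliary $Z$-coordinates yields, to all orders, unfolded equations for precisely the CCHSG fields, with unitary or orthogonal colour group.
- **B.** For given spins of the gauge fields, every component equation contains finitely many scalars and finitely many derivatives.
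- **C.** The higher-spin sources at second order are those of [1], and the colour source is the local Noether current.
- **D.** Every colour-ordered completion of these current couplings is equivalent to ours. In particular, the colour gauge field is necessary and there is no independent sextic coupling.

Section 2 recalls the algebraic setting and the CCHSG model, and Section 3 discusses related work. Section 4 gives the model, establishes A–C and exhibits an exact $AdS_3$ vacuum. Section 5 proves D and closes with a short outlook.

## 2 Higher-spin algebra and coloured conformal matter

### 2.1 Higher-spin algebra and singletons

Let $\mathcal W=\mathcal W_0\oplus\mathcal W_1$ be the Weyl algebra, split into even and odd polynomials, with generators
$$[p_\alpha,u^\beta]_\star=\delta_\alpha^\beta\ ,\qquad u^\dagger=u\ ,\qquad p^\dagger=-p\ ,\qquad \alpha,\beta=1,2\ . \tag{1}$$
Up to normalisation, $u$ and $p$ are the oscillators $y^-$ and $y^+$ of [1]. We often suppress $\star$, and we write $\partial_\alpha=\partial/\partial u^\alpha$ and $\epsilon_{12}=1$.

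The higher-spin algebra is $\mathfrak{hs}=\mathcal W_0$. Its spin-$s$ generators are the Weyl-ordered monomials of degree $2s-2$. The scalar singleton and its conjugate are the left and right modules
$$\mathcal S=(\mathcal W/\mathcal Wp)_0\ ,\qquad \bar{\mathcal S}=(\mathcal W/p\mathcal W)_0\ , \tag{2}$$
both spanned by even polynomials in $u$.

The value $f(0)$ of the Weyl symbol at the origin is a supertrace: $(fg)(0)=\pm(gf)(0)$, with the minus sign for odd $f,g$. This pairing is non-degenerate, since its radical is a proper two-sided ideal of the simple algebra $\mathcal W$.

### 2.2 Coloured conformal higher-spin gravity

The fields are a one-form $W\in\mathfrak{hs}\otimes{\rm mat}_M$, a one-form $V\in{\rm mat}_N$, an $M\times N$ matrix of zero-forms $C\in\mathcal S$, and $\bar C=C^\dagger$. Ref. [1] has $M=1$. Without back-reaction,
$$dW+W\star W=0\ ,\qquad dV+VV=0\ ,\qquad dC+W\star C-CV=0\ . \tag{3}$$
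Minkowski space is $V=0$ and $W=\Omega:=ie^{\alpha\beta}p_\alpha p_\beta$, with $e^{\alpha\beta}=dx^{\alpha\beta}$ and $d=e^{\alpha\beta}\partial_{\alpha\beta}$. There the matter equation reads
$$E:=dC+ie^{\alpha\beta}\partial_\alpha\partial_\beta C=0\ ,\qquad C=\phi+\tfrac12\phi_{\alpha\beta}u^\alpha u^\beta+\dots \tag{4}$$
It imposes $\Box\phi=0$ and $\phi_{\alpha\beta}=i\partial_{\alpha\beta}\phi$, and it identifies the coefficient of $u^{2n}$ with the $n$-th derivative of $\phi$ [7].

In [1–3] the first two equations in (3) are deformed by $C\star\bar C\star I_{\mathbb R}$ and $\bar C\star C\star I_{\mathbb R}$, where $I_{\mathbb R}$ is a two-form on an auxiliary $Z$-space. At second order, the first term produces the conformal currents of all spins. The second produces an integral over all momenta of a bilinear in the scalar.

## 3 Interlude: matter couplings of conformal higher spins

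Pure 3D CHSG is a Chern–Simons theory [6], and scalars can be coupled to off-shell conformal higher-spin backgrounds [8]. The leading back-reaction was obtained in [4]. Nilsson [5] proposed non-linear equations for a self-interacting scalar, leaving open both their consistency and the source of the gauge-field equation. To our knowledge, [1–3] is the most complete treatment so far. It leaves three questions:

1. Do local spacetime vertices exist to all orders, with a local colour source?
2. Is there a three-dimensional action?
3. Is the colour gauge field required by consistency, or only by the particular construction?

Here *local* means that a vertex with fixed external fields has finitely many derivatives. Local vertices to all orders are known for chiral higher-spin gravity [9], and quartic vertices for the bulk duals of Chern–Simons vector models were recently constructed [10]. Matter couplings of 3D massless higher spins are studied in [11]. In these works the zero-forms belong to bimodules of higher-spin algebras, and not to the singleton itself.

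Several of our tools are borrowed. The use of one flat superconnection with mixed higher-spin and colour blocks is due to [2, 3]. The Koszul differential below is a BRST operator of the kind used for free unfolded fields in [13], and our zero-form sector is a Weyl-algebra version of the ADHM complex [14]. The description of vertices by $A_\infty$ algebras and Hochschild cohomology follows [12]. We derive them by homotopy transfer [15], applied to higher spins in [16], using the standard Kuranishi gauge (see e.g. [17]).

## 4 Superconnection model and its reduction

### 4.1 Koszul extension of the higher-spin algebra

Let $\Lambda$ be the Grassmann algebra on $\theta^1,\theta^2$, and let $\pi_\alpha=\partial/\partial\theta^\alpha$. Consider $P=\mathbb C^M$ in degree zero and $K=\Lambda\otimes\mathbb C^N$, with $\Lambda^k$ in degree $k-1$. Let $b:\Lambda\to\mathbb C$ extract the constant term, and let $\bar b:\mathbb C\to\Lambda$ send $1$ to $\theta^2\theta^1$. Then
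$$b\theta^\alpha=0=\theta^\alpha\bar b\ ,\qquad \bar bb=\theta^2\theta^1\ ,\qquad b\bar b=0=b\pi_\alpha\bar b\ ,\qquad b\pi_1\pi_2\bar b=1\ . \tag{5}$$
We define $\mathcal A$ as the subalgebra of ${\rm End}(P\oplus K)\otimes\mathcal W$ that is even under the simultaneous sign flip of $u,p,\theta,\pi$. Its elements have the form
$$\begin{bmatrix} F_{PP}(u,p) & b\,F_{PK}(u,p,\pi)\\ F_{KP}(u,p,\pi)\,\bar b & F_{KK}(u,p,\theta,\pi)\end{bmatrix}, \tag{6}$$
with even polynomials carrying colour indices. The algebra has two gradings:

| | $u$ | $p$ | $\theta$ | $\pi$ | $b$ | $\bar b$ |
|---|---|---|---|---|---|---|
| degree | 0 | 0 | 1 | −1 | 1 | 1 |
| weight $w$ | 1 | −1 | 1 | −1 | 1 | 1 |

Koszul signs refer to the sum of this degree and the form degree. The element
$$Q=\theta^\alpha p_\alpha\ ,\qquad Q^2=0\ , \tag{7}$$
has degree one and weight zero, and defines the differential $\delta=[Q,\cdot\}$.

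**Trace.** In terms of Weyl-ordered symbols, set
$${\rm Str}\,F={\rm tr}\,F_{PP}(0)-4\,{\rm tr}\,F_{KK}(0)\ . \tag{8}$$
This is the Weyl supertrace times the supertrace on $P\oplus K$ twisted by $\gamma$, where $\gamma=1$ on $P$ and $\gamma=(-1)^k$ on $\Lambda^k$. Indeed, each of the four states of $\Lambda$ contributes $(-1)^{k-1}(-1)^k=-1$.

The trace is graded cyclic on $\mathcal A$, because the sign from exchanging two odd Weyl polynomials cancels the sign from moving $\gamma$ past the accompanying matrix. Its pairing is a product of non-degenerate pairings and is invariant under the sign flip. It is therefore non-degenerate on $\mathcal A$.

**Involutions.** We extend $\dagger$, and define a linear map $\rho$, as graded anti-automorphisms:
$$\theta^\dagger=\theta\ ,\quad \pi^\dagger=-\pi\ ,\quad b^\dagger=-i\bar b\ ,\quad \bar b^\dagger=-ib\ ,$$
$$\rho(u,p,\theta,\pi)=i(u,p,\theta,\pi)\ ,\quad \rho(b)=-i\bar b\ ,\quad \rho(\bar b)=ib\ . \tag{9}$$
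On colour indices they act by hermitian conjugation and transposition, respectively. Both respect (1) and (5), and both send $Q$ to $-Q$. On $\mathcal A$ they are commuting involutions, under which ${\rm Str}$ is conjugated and invariant, respectively.

**Contraction.** We construct a homotopy $h$ and a projection $\sigma$ block by block. In each case $n$ counts the degree in the variables stated, and $h=0$ when $n=0$.

- On the $PP$ block, $\delta=h=0$ and $\sigma={\rm id}$.
- On the $PK$ block, order $u$ to the left of $p$. Then $\delta(bF)=-b\,p_\alpha\partial F/\partial\pi_\alpha$. We take $h(bF)=-b\,n^{-1}\pi_\alpha\partial F/\partial p_\alpha$, with $n$ the degree in $(p,\pi)$, and $\sigma$ sets $p=\pi=0$.
- On the $KP$ block, $h$ and $\sigma$ are obtained from the previous ones by conjugating with $\dagger$.
- On the $KK$ block, in Weyl order, $\delta=\theta^\alpha\partial/\partial u^\alpha+p_\alpha\partial/\partial\pi_\alpha$. We take $h=n^{-1}(u^\alpha\partial/\partial\theta^\alpha+\pi_\alpha\partial/\partial p_\alpha)$, with $n$ the total degree, and $\sigma F=F(0)$.

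These are Poincaré-lemma homotopies. Writing $\iota$ for the inclusion of the image of $\sigma$, they obey
$$\delta h+h\delta=1-\iota\sigma\ ,\qquad h^2=\sigma h=h\iota=0\ . \tag{10}$$
They preserve the weight, are Lorentz equivariant, and commute with $\dagger$ and $\rho$. Suppressing colour indices, the cohomology is
$$\mathcal H=\underbrace{\mathfrak{hs}\oplus\mathbb C}_{\text{degree }0}\ \oplus\ \underbrace{\mathcal S\,b\oplus\bar{\mathcal S}\,\bar b}_{\text{degree }1}\ . \tag{11}$$
An $\mathcal H$-valued form of total degree one is thus exactly the CCHSG multiplet,
$$A=W+V+Cb+i\bar C\bar b\ . \tag{12}$$

### 4.2 Action and field equations

Let $X=-X^\dagger$ be an $\mathcal A$-valued form of total degree one on a three-manifold. It has components of form degrees $0$ to $3$. We allow infinite series in the weight, provided the weights are bounded below and each term is polynomial. Products and traces are then well defined. The action is
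$$S[X]=\frac{\kappa}{4\pi}\int{\rm Str}\Big(X\star dX+\tfrac23X\star X\star X\Big)\ . \tag{13}$$
By cyclicity and non-degeneracy of (8), its Euler–Lagrange equation is
$$dX+X\star X=0\ , \tag{14}$$
with gauge symmetry $d+X\mapsto e^{\xi}(d+X)e^{-\xi}$, where $\xi=-\xi^\dagger$ has total degree zero. On $X=Q+W+V$, the action is the sum of the Chern–Simons actions of $W$ and $V$, with coefficients $\kappa$ and $-4\kappa$.

Imposing also $\rho(X)=-X$ gives the orthogonal models, in which $V^T=-V$ and $\phi$ is real. For $M=1$ only even spins remain. For $M=N=1$ one has $V=0$, and the fields are one real scalar and even-spin CHSG. This is a consistent system of the kind sought in [5]. The arguments of Sections 4.3–4.5 respect both conditions on $X$.

### 4.3 Reduction to unfolded equations

Write $X=Q+Y$. We treat two settings together:

- smooth forms, with $q$ the form degree;
- formal Taylor series about a point, with $q$ the form degree plus the Taylor degree.

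Call $Y$ *admissible* if, for some integer $L\ge0$, it is a series in $\nu:=w+Lq\ge1$ with finitely many elements of $\mathcal A$ at each $\nu$. For example, (12) is admissible if $W$ is polynomial and $C$ is any power series in $u$.

The grading $\nu$ is additive under products, is preserved by $\delta,h,\sigma$, and is not lowered by $d$. Hence, for admissible $A$, the recursion
$$Y=\iota A-h(Y\star Y) \tag{15}$$
has a unique admissible solution $Y(A)$.

**A.** *Every admissible $Y$ can be gauge transformed to obey $hY=0$. In this gauge, (14) holds if and only if $Y=Y(A)$ and*
$$dA+\sigma\big(Y(A)\star Y(A)\big)=0\ . \tag{16}$$

To reach the gauge, let $\xi$ be the lowest non-vanishing term of $hY$, of order $\nu$. The transformation $e^\xi$ changes $Y$ by $-\delta\xi-d\xi$, up to orders above $\nu$. By (10), $h\delta\xi=\xi$ and $hd\xi=-dh\xi=0$. The term is thus removed, and the iteration converges order by order.

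Now let $hY=0$ and $A:=\sigma Y$. The curvature $F=\delta Y+dY+Y\star Y$ satisfies
$$hF=Y-\iota A+h(Y\star Y)\ ,\qquad \sigma F=dA+\sigma(Y\star Y)\ . \tag{17}$$
So $F=0$ implies (15) and (16).

Conversely, (15) and (16) give $hY=0$ and $hF=\sigma F=0$. The Bianchi identity $\delta F+dF+[Y,F]=0$, together with (10), then yields
$$F=h\delta F=-h[Y,F]\ .$$
The right-hand side starts at strictly higher order in $\nu$ than $F$, so $F=0$. ∎

The multilinear terms of (16) are the products $m_n$ given by the homotopy transfer theorem [15]. That theorem states that a contraction (10) of a differential graded algebra induces, through (15), an $A_\infty$ structure on its cohomology. This is the Cartan integrability of (16).

Counting form degrees and colour indices gives
$$\begin{aligned} dW+W\star W&=\textstyle\sum_{k\ge1}\mathcal V_k(W,W;C^k,\bar C^k)\ ,\\ dV+VV&=\textstyle\sum_{k\ge1}\mathcal V'_k(W,W;C^k,\bar C^k)\ ,\\ dC+W\star C-CV&=\textstyle\sum_{k\ge1}\mathcal U_k(W;C^{k+1},\bar C^k)\ . \end{aligned}\tag{18}$$
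The colour field is absent from the right-hand sides. To see this, write $Y=V+Y'$. Since $h$ does not act on colour indices, $h(VV)=0$ and $h[V,Y'\}=-[V,hY']=0$. Hence $Y'$ is independent of $V$, which couples minimally to all orders.

### 4.4 Locality and local degrees of freedom

**B.** *For fixed spins of the one-forms, each component of (18) contains finitely many scalars and derivatives.*

The component $u^{2n}b$ of $C$, which carries $n$ derivatives, has weight $2n+1>0$. The same holds for $\bar C$. A spin-$s$ component of $W$ has $|w|\le2s-2$, and $V$ counts as spin one. All vertices preserve the weight.

Consider a term in a spin-$s_0$ curvature equation, with one-forms of spins $s_1,s_2$ and scalars carrying $n_1,\dots,n_r$ derivatives. It obeys
$$\sum_{i=1}^r(2n_i+1)\le2(s_0+s_1+s_2-3)\ . \tag{19}$$
A term in the $u^{2n_0}$ component of the matter equation, with a one-form of spin $s_1$, obeys
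$$\sum_{i=1}^r(2n_i+1)\le2n_0+2s_1-1\ . \tag{20}$$
These bound both $r$ and the $n_i$. ∎

For example, the Klein–Gordon operator sits at $n_0=1$, where the terms with $s_1\le2$ stop at fifth order in the scalars.

The interactions impose no constraint on the local data: *for every power series $C_0(u)$, Eqs. (18) have a formal Taylor solution with $C=C_0$ and frame $dx^{\alpha\beta}$ at the origin.*

To construct it, take the constant $A_0=C_0b+i\bar C_0\bar b$ and set $\Phi_0=Q+Y(A_0)$. Eq. (16) holds because $\mathcal H$ vanishes in degree two, so $\Phi_0^2=0$. Let $g$ equal $\exp(ix^{\alpha\beta}p_\alpha p_\beta)$ on $P$ and $1$ on $K$. Then
$$X=\Omega+g^{-1}\Phi_0\,g \tag{21}$$
is flat. All its terms other than $Q$ and $\Omega$ have $w+2q\ge1$, so it is admissible with $L=3$. The gauge parameters that bring it to $hY=0$ have $w+2q\ge1$ and $q\ge1$. They change neither $C$ nor the frame at the origin.

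### 4.5 Higher-spin and colour currents

**C.** *On the Minkowski background, the quadratic sources in (18) are*
$$\mathcal V_1=-4i\,H^{\alpha\beta}\partial_\alpha\partial_\beta(C\bar C)\ ,\qquad \mathcal V_1'=-i\,H^{\alpha\beta}\partial_\alpha\partial_\beta(\bar CC)\big|_{u=0}\ , \tag{22}$$
*where $H^{\alpha\gamma}=\frac12\epsilon_{\beta\delta}\,e^{\alpha\beta}e^{\gamma\delta}$.*

To solve (15) to first order in $C$, introduce the even elements
$$\hat u^\alpha=u^\alpha+2ie^{\alpha\beta}\pi_\beta\ ,\qquad \tau=ie^{\alpha\beta}p_\alpha\pi_\beta\ .$$
The $\hat u^\alpha$ commute with each other. Letting $\Omega$ act on $K$ as well for the moment,
$$[Q+\Omega,\hat u^\alpha]=\theta^\alpha\ ,\qquad [\hat u^\alpha,\theta^\beta]=2ie^{\alpha\beta}\ ,\qquad e^\tau Q=(Q+\Omega)e^\tau\ .$$
The first two relations imply
$$[Q+\Omega,C(\hat u)]=\theta^\alpha(\partial_\alpha C)(\hat u)+ie^{\alpha\beta}(\partial_\alpha\partial_\beta C)(\hat u)\ .$$
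Using $b\theta=0$, we find that $\psi:=b\,C(\hat u)\,e^\tau$ obeys
$$d\psi+\Omega\psi+\delta\psi=-b\,E(\hat u)\,e^\tau\ , \tag{23}$$
with $E$ the expression in (4).

Since $e^{\alpha\beta}\pi_\alpha\pi_\beta=0$, the homotopy annihilates every element of the form $b\,f(\hat u)e^\tau$. Applying $h$ to (23) gives $\psi=Cb-h(\Omega\psi)$. Thus the part of $Y(A)$ linear in the scalars is $\psi+\bar\psi$, where
$$\bar\psi=-\psi^\dagger=i\,e^{-\tau}\,\bar C(\hat u)\,\bar b\ .$$

By (5), only the term quadratic in $\pi$ survives between $b$ and $\bar b$:
$$b\,f(\hat u)\,\bar b=4H^{\alpha\beta}\partial_\alpha\partial_\beta f(u)\ . \tag{24}$$
This gives $\mathcal V_1=-\psi\bar\psi$ as stated. For each colour matrix element, $\sigma=-\frac14{\rm Str}$ on the $KK$ block. Cyclicity then gives $\mathcal V_1'=-\sigma(\bar\psi\psi)=-\frac14{\rm Str}(\psi\bar\psi)$, which is the second formula. ∎

On solutions of (4), the $u^{2s}$ term of $C\bar C$ is proportional to
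$$\sum_{k=0}^s(-1)^k\binom{2s}{2k}\,(uu\partial)^k\phi\ (uu\partial)^{s-k}\bar\phi\ ,\qquad uu\partial:=u^\alpha u^\beta\partial_{\alpha\beta}\ .$$
These are the conformal currents of [1], and $\mathcal V_1$ is the coupling found there, up to normalisation. The colour equation, on the other hand, becomes
$$dV+VV=H^{\alpha\beta}\big(\bar\phi\,\partial_{\alpha\beta}\phi-\partial_{\alpha\beta}\bar\phi\;\phi\big)+\dots\ , \tag{25}$$
which is the usual Chern–Simons–matter equation.

Eqs. (23) and (24) also evaluate the quadratic part of (13) on $Y=\Omega+\psi+\bar\psi$, with $C$ off shell:
$$S_2=\frac{2i\kappa}{\pi}\int H^{\alpha\beta}\,{\rm tr}\big(d\phi_{\alpha\beta}\,\bar\phi+d\phi\,\bar\phi_{\alpha\beta}+ie^{\gamma\delta}\phi_{\gamma\delta}\bar\phi_{\alpha\beta}\big)\ . \tag{26}$$
This is the first-order Klein–Gordon action.

### 4.6 An exact $AdS_3$ vacuum

Take $M=N=1$ and a constant $\phi\neq0$. Set $\mu=\frac12|\phi|^2$ and $a^\pm_\alpha=p_\alpha\mp i\mu\epsilon_{\alpha\beta}u^\beta$, so that
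$$[a^\pm_\alpha,a^\pm_\beta]=\pm2i\mu\epsilon_{\alpha\beta}\ ,\qquad [a^+_\alpha,a^-_\beta]=0\ .$$
The zero-form
$$\Phi=\theta^\alpha a^+_\alpha+\phi\,b+i\bar\phi\,\bar b$$
obeys $\Phi^2=2i\mu\,\theta^1\theta^2+i|\phi|^2\theta^2\theta^1=0$. It commutes with the two mutually commuting $\mathfrak{sl}_2$ triplets
$$T^+_{\alpha\beta}=a^+_{(\alpha}a^+_{\beta)}-4i\mu\,\theta_{(\alpha}\pi_{\beta)}\ ,\qquad T^-_{\alpha\beta}=a^-_{(\alpha}a^-_{\beta)}\ .$$
Here $\theta_\alpha=\epsilon_{\alpha\beta}\theta^\beta$, and the oscillator bilinears act on both $P$ and $K$. Therefore
$$X=\Phi+\tfrac i2\big(\omega_+^{\alpha\beta}T^+_{\alpha\beta}+\omega_-^{\alpha\beta}T^-_{\alpha\beta}\big) \tag{27}$$
solves (14) whenever $d\omega_\pm^{\alpha\delta}=\pm2\mu\,\epsilon_{\beta\gamma}\,\omega_\pm^{\alpha\beta}\omega_\pm^{\gamma\delta}$.

The $PP$ block lies in $\mathfrak{so}(2,3)$ and has frame $\frac12(\omega_++\omega_-)$. This frame is $1/4\mu$ times the difference of the flat $\mathfrak{sl}(2,\mathbb R)$ connections $\pm2\mu\omega_\pm$. When invertible, it describes $AdS_3$ with radius proportional to $|\phi|^{-2}$. Similar vacua occur in topologically gauged ABJM theory [18].

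## 5 Uniqueness and the role of colour

Set $M=N=1$ in (11) and write $\mathcal H=R\oplus\mathcal B$, with $R=\mathfrak{hs}\oplus\mathbb C$ and $\mathcal B=\mathcal S\oplus\bar{\mathcal S}$. The product $m_2$ encodes (3) and has $\mathcal B\cdot\mathcal B=0$.

A *colour-ordered completion* of (3) is an $A_\infty$ structure $(m_2,m_3,\dots)$ on $\mathcal H$ that respects the block structure. Tensoring it with matrices gives integrable equations for all $M$ and $N$. The vertices need only be defined on polynomials; neither locality nor Lorentz covariance is assumed. *Field redefinitions* are $A_\infty$ isomorphisms with identity linear part. We work over $\mathbb C$.

**D.** *Every colour-ordered completion is related by a field redefinition to (18), with the $k$-th terms multiplied by $\lambda^k$, for a unique $\lambda\in\mathbb C$. Moreover:*

1. *If $V$ has no source quadratic in the scalars, then $\lambda=0$.*
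2. *If the quadratic source of $W$ on Minkowski space is (22), then $\lambda=1$.*
3. *If the vertices preserve the weight, the redefinition can be chosen to do so, and it is then local in the sense of B.*

The block structure forces $m_n=0$ for odd $n$. We use the standard obstruction argument [15]. If two structures agree below arity $n$, their difference at arity $n$ is a Hochschild cocycle of degree $2-n$. If this cocycle is exact, a redefinition of arity $n-1$ removes it. It thus suffices to compute the groups $HH^{n,2-n}(\mathcal H)$ for even $n\ge4$.

### 5.1 Homological properties of the singleton

Right multiplication by $p_\alpha$ gives the Koszul resolution
$$0\to\mathcal W_0\to\mathcal W_1^{\oplus2}\to\mathcal W_0\to\mathcal S\to0\ . \tag{28}$$
The identity $f=(fp_1)u^1-(fu^1)p_1$ shows that $\mathcal W_1$ is a projective $\mathfrak{hs}$-module, so (28) computes Ext and Tor.

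Applying ${\rm Hom}(\cdot,\mathcal S)$ or $\bar{\mathcal S}\otimes\cdot$ gives the even part of the polynomial de Rham complex in $u$. Applying ${\rm Hom}(\cdot,\mathfrak{hs})$ gives the Koszul complex of left multiplication by $p$. The only non-zero groups are therefore
$${\rm Ext}^0(\mathcal S,\mathcal S)=\mathbb C\ ,\qquad {\rm Tor}_2(\bar{\mathcal S},\mathcal S)=\mathbb C\ ,\qquad {\rm Ext}^2(\mathcal S,\mathfrak{hs})=\bar{\mathcal S}\ , \tag{29}$$
and likewise for right modules. By adjunction, the bimodule Ext from $\mathcal S\otimes\bar{\mathcal S}$ to $\mathfrak{hs}$ equals ${\rm Ext}^{\bullet-2}(\bar{\mathcal S},\bar{\mathcal S})$. It is one-dimensional and sits in degree two.

Let $\mathcal B^{(r)}$ be the $r$-fold derived tensor power of $\mathcal B$ over $R$, and let $[j]$ denote a shift to homological degree $j$. From (29), for $k\ge1$,
$$\mathcal B^{(2k)}\simeq(\mathcal S\otimes\bar{\mathcal S})[2k-2]\oplus\mathbb C[2k]\ ,\qquad \mathcal B^{(2k+1)}\simeq\mathcal B[2k]\ . \tag{30}$$

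### 5.2 Classification of vertices

A Hochschild cochain of degree $-2k$ has either $2k$ arguments in $\mathcal B$ and values in $R$, or $2k+1$ arguments in $\mathcal B$ and values in $\mathcal B$. The second kind forms a subcomplex.

Since $\mathcal B\cdot\mathcal B=0$, this subcomplex and its quotient are bar complexes, graded by the number of arguments in $R$. They compute Ext groups of $R$-bimodules, so there is an exact sequence
$${\rm Ext}^1(\mathcal B^{(2k+1)},\mathcal B)\to HH^{2k+2,-2k}(\mathcal H)\to{\rm Ext}^2(\mathcal B^{(2k)},R)\ . \tag{31}$$
By (30), the left group vanishes for all $k\ge1$. Also, ${\rm Ext}^j(\mathcal B^{(2k)},R)$ is $\mathbb C^2$ for $j=2k$ and zero otherwise. Hence
$$HH^{n,2-n}(\mathcal H)=0\quad\text{for even } n\ge6\ , \tag{32}$$
while $HH^{4,-2}(\mathcal H)$ embeds in $\mathbb C^2$.

The coordinates $(g_W,g_V)$ on this $\mathbb C^2$ are the classes of the quadratic sources of $W$ and $V$. Explicitly, $g_V=m_4(z)$, where $z\in\bar{\mathcal S}\otimes\mathfrak{hs}\otimes\mathfrak{hs}\otimes\mathcal S$ is a bar cycle generating ${\rm Tor}_2$.

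*The two couplings are not independent.* Suppose a cocycle $m$ has $g_W=0$. After subtracting a coboundary, its $\mathfrak{hs}$-valued part vanishes. Evaluate the cocycle condition on $c\otimes z$, with $c\in\mathcal S$. The terms that multiply adjacent entries of $z$ cancel because $z$ is a cycle, and the term with a product in $\mathcal B\cdot\mathcal B$ vanishes. What remains is $c\,m(z)=0$, so $g_V=0$. Therefore $\dim HH^{4,-2}\le1$.

*Our model has $g_V\ne0$.* Otherwise, on solutions of (4),
$$H^{\alpha\beta}(\bar\phi\,\phi_{\alpha\beta}+\bar\phi_{\alpha\beta}\,\phi)=d\,f(\bar C,\Omega,C) \tag{33}$$
for some trilinear $f$. We may keep only the weight-preserving part of $f$. Since $\Omega$ has weight $-2$ and each scalar has weight at least one, this part is $f_{\alpha\beta}e^{\alpha\beta}\bar\phi\phi$ with constant $f_{\alpha\beta}$. But
$$d(\bar\phi\phi)=-ie^{\gamma\delta}(\bar\phi\,\phi_{\gamma\delta}-\bar\phi_{\gamma\delta}\,\phi)$$
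has the wrong relative sign, so (33) is impossible.

It follows that $HH^{4,-2}$ is spanned by our $m_4$, and that $g_V$ is a coordinate on it. The quartic vertex of any completion is cohomologous to $\lambda m_4$ for a unique $\lambda$, and (32) removes all differences at higher arity. This proves the main assertion and item 1.

For item 2, the two-form $(1-\lambda)\mathcal V_1$ must be the $\Omega$-covariant derivative of an expression trilinear in $\Omega,C,\bar C$. Its value at $u=p=0$ is then a relation of the form (33), unless $\lambda=1$.

For item 3, the Hochschild differential preserves the weight, so at each step we may take the weight-preserving part of the primitive. The counting of Section 4.4 then applies to it. ∎

### 5.3 Consequences and outlook

A colour-ordered system containing only $W$, $C$ and $\bar C$ can be extended by a flat, minimally coupled $V$. By item 1, all its vertices beyond (3) are then removable. Thus the need for a colour gauge field, observed in [1, 3] within one construction, holds for every colour-ordered system. By item 2, any colour-ordered elimination of $Z$ from the model of [1] that is defined on polynomial jets and keeps its current coupling is equivalent to (18).

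The results have three limits. First, they are classical, and uniqueness is proved only in the colour-ordered class; special values of $M$ and $N$ might admit further vertices. Second, a generic solution excites all spins. The resulting sums over spins are finite order by order in the Taylor expansion of Section 4.4, but we have not studied their convergence on open sets. Third, we have not derived (14) as a reduction of the parent model of [2].

Such a derivation would place a local boundary theory in the holographic framework of [1]. It would also be interesting to include fermions through the odd singleton, and to compare the level ratio $-4$ with the parity-breaking phase of the bulk theory.
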